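\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\KK{{\mathbb K}}
\def\cH{{\mathcal H}}
\def\cR{{\mathcal R}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\cE{{\mathcal E}}
\def\fp{{\mathfrak p}}
\def\fm{{\mathfrak m}}
\def\tF{\tilde F}
\def\ev{{\rm ev}}
\def\tr{{\rm tr}}
\def\Jac#1#2{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Unified invariants for Betti number one]{Unified quantum invariants of $3$--manifolds with first Betti number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Unified quantum invariants, Habiro ring of a number field, Laplace transform, Alexander polynomial}

\begin{abstract}
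We extend Habiro's unification of the $SO(3)$ Witten--Reshetikhin--Turaev invariants from rational homology spheres to closed $3$--manifolds with first Betti number one. The unified invariant lies in a ring built from the Habiro ring of the splitting field of the Alexander polynomial. If this polynomial has simple roots and detects the minimal genus, the unified invariant gives the exact quantum invariant at every root of unity whose order avoids an explicit finite set of primes. This includes the mapping tori of generic mapping classes. It follows that the invariants at prime orders determine those at composite orders, and that they are $p$--adic values of finitely many power series, selected by the Frobenius element at $p$. Non-abelian number fields cannot be avoided.
\end{abstract}

\maketitle

\section*{Introduction}

The $SO(3)$ Witten--Reshetikhin--Turaev invariant attaches a number $\tau_M(\xi)$ to a closed oriented $3$--manifold $M$ and a root of unity $\xi\ne1$ of odd order. Its definition does not relate roots of different orders. Habiro \cite{Ha} showed that for an integral homology sphere all these numbers are values of one element of a completion of $\Z[q]$. Beliakova, Blanchet and Le \cite{BBlL} derived this from a Laplace transform, and applied the method to some manifolds with nontrivial homology. Their program was carried out for all rational homology spheres in \cite{Le,BL,BBuL}.

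Here we take the next step and treat manifolds with $b_1(M)=1$. The answer has a new feature: it involves the Galois theory of the Alexander polynomial.

\subsection{Unified invariants}
Fix an even integer $D$. A root of unity is {\em admissible} if its order is prime to $D$. Put
$$\Lambda_D=\varprojlim_{r,\,j}\ \Z[1/D][q]\big/(q^r-1)^j,\qquad \gcd(r,D)=1 .$$
This ring contains $q^c$ for all $c\in\Z[1/D]$: choose an integer $c_0\equiv c \pmod r$ and expand $q^{c_0}(q^r)^{(c-c_0)/r}$ by the binomial series. An element $f\in\Lambda_D$ has a Taylor series $f_\xi$ at each admissible $\xi$.

A {\em $p$--step} is a pair $(\xi,\xi')$ of admissible roots of orders $r$ and $pr$, with $p$ prime, such that the order of $\xi'/\xi$ is a power of $p$. Modulo any power of $p$ the difference $\xi'-\xi$ is nilpotent, so a series in $q-\xi$ can be re-expanded in $q-\xi'$. A family $(f_\xi)$ {\em glues} if $f_\xi\equiv f_{\xi'}$ in this sense, modulo all powers of $p$, for all $p$--steps. The Taylor series of an element of $\Lambda_D$ glue. Every admissible root is reached from $1$ by such steps, so a glued family is determined by $f_1$.

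\begin{Thm}[Habiro, Le]\label{old}
Let $N$ be a rational homology sphere such that $\nu=|H_1(N,\Z)|$ divides $D$. There is $I_N\in\Lambda_D$ with $I_N(\xi)=\Jac{\nu}{r}\tau_N(\xi)$ for every admissible $\xi$ of order $r>1$.
\end{Thm}

Thus the invariants at prime orders determine the others. So does the Taylor series at $1$, the Ohtsuki series, which moreover converges $p$--adically to the invariants at $p$--power orders.

\subsubsection{Earlier work for $b_1=1$}
Ohtsuki \cite{Oh} expanded $\tau_M(\xi)$ in powers of $\xi-1$ for $\xi$ of prime order $p$. He found that the first coefficients are governed, modulo $p$, by residues of Rozansky's loop expansion \cite{Ro} at the roots of the Alexander polynomial. Garoufalidis and Wheeler \cite{GW} constructed the loop expansion of a knot in $S^3$ at every root of unity. For $0$--surgeries on such knots, they lifted Ohtsuki's residues to the Habiro ring of a number field, which was introduced in \cite{GSWZ}.

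These results lead from the quantum invariants modulo $p$ to power series and their lifts. They do not recover the numbers $\tau_M(\xi)$, as Theorem \ref{old} does. That is our purpose.

\subsection{Results}

\subsubsection{The ring}
Let $\KK/\Q$ be a finite Galois extension, unramified outside $D$, with group $G$, and let $R=\mathcal O_\KK[1/D]$. For admissible $\xi$ we have $R[\xi]=R\otimes\Z[\xi]$. Let $\varphi_p$ be the Frobenius automorphism of the $p$--adic completion of $R$. Both $G$ and $\varphi_p$ are understood to fix $\xi$ and $q$. Following \cite{GSWZ}, let $\cH_R$ be the ring of families $f_\xi\in R[\xi][[q-\xi]]$, with $\xi$ admissible, such that
$$f_\xi\equiv\varphi_p f_{\xi'}\quad\text{modulo all powers of $p$, for all $p$--steps $(\xi,\xi')$.}$$
Our invariant takes values in
$$\cR_{\KK,D}=(R\otimes_\Z\cH_R)^G .$$
The first factor is needed because constant families do not in general lie in $\cH_R$. An element $I=\sum a\otimes f$ has a value at each admissible root, and one Taylor series for each $\sigma\in G$:
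$$\ev_\xi(I)=\sum a\,f_\xi(\xi)\in\Z[1/D,\xi],\qquad T_\sigma(I)=\sum\sigma(a)\,f_1\in R[[q-1]].$$
The ring $(\KK\otimes\KK)^G$ of possible constant terms appears in Rosen's work \cite{Ros}.

\subsubsection{The invariant}
Let $M$ be closed, connected and oriented, with $b_1(M)=1$. Let $\nu$ be the order of the torsion of $H_1(M,\Z)$. Let $\Delta(t)$ be the Alexander polynomial, normalized by $\Delta(t^{-1})=\Delta(t)$ and $\Delta(1)=1$, and let $d$ be its top degree. Let $P\in\Z[t]$ be the primitive squarefree polynomial with the same nonzero roots. We take $\KK$ to be its splitting field, and
$$D=2\nu\,|P(0)\,{\rm disc}(P)| .$$
The top coefficient of $\Delta$ is then a unit of $R$. So are $\alpha$, $1-\alpha$ and $\alpha-\alpha'$ for distinct roots $\alpha,\alpha'$. For admissible $\xi$ of order $r>1$ we normalize
$$\tau'_M(\xi)=\Jac{\nu}{r}\frac{\tau_M(\xi)}{\tau_{S^1\times S^2}(\xi)} .$$

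A connected surface generating $H_2(M,\Z)$ has genus at least $d$. We call $M$ {\em regular} if genus $d$ is attained and the roots of $\Delta$ are simple. For instance, $0$--surgery on an alternating or fibered knot with squarefree Alexander polynomial is regular.

\begin{Thm}\label{main}
Let $b_1(M)=1$. There is a topological invariant $I_M\in\cR_{\KK,D}$ with the following properties.

(a) If $M$ is regular, then $\ev_\xi(I_M)=\tau'_M(\xi)$ for every admissible $\xi\ne1$.

(b) For any $M$ and any $A\ge1$, we have $\ev_\xi(I_M)\equiv\tau'_M(\xi)$ modulo $(1-\xi)^A$ whenever the order of $\xi$ is a sufficiently large prime. No other element of $\cR_{\KK,D}$ has this property.
\end{Thm}

Part (a) is the main result. Part (b) is a form of Ohtsuki's expansion, and it serves to prove invariance. The invariant is
\begin{equation}\label{formula}
I_M=\sum_\alpha w(\alpha)\otimes\Phi_\alpha,\qquad w(\alpha)=\frac{1+\alpha}{2(1-\alpha)},
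\end{equation}
where $\alpha$ runs over $0$, $\infty$ and the roots of $\Delta$, and $\Phi_\alpha\in\cH_R$ is a residue at $\alpha$. A regular manifold with $d=0$ is of the form $N\#(S^1\times S^2)$, and then (a) reduces to Theorem \ref{old}.

\subsubsection{Applications}

\begin{Cor}\label{cor}
Let $M$ be regular.

(a) Let $M'$ be another regular manifold, with associated integer $D'$. If $\tau_M(\xi)=\tau_{M'}(\xi)$ for almost all prime orders, then this holds for all orders prime to $DD'$.

(b) The finitely many series $T_\sigma(I_M)\in R[[q-1]]$ determine $\tau'_M(\xi)$ for all admissible $\xi\neq 1$.

(c) Let $\xi$ be admissible of order $p^k>1$, and let $\fp\mid p$ be a prime of $\KK$ with Frobenius element $\sigma$. At $q=\xi$ the series $T_{\sigma^k}(I_M)$ converges $\fp$--adically to $\tau'_M(\xi)$.

(d) For $\xi$ of large prime order $p$, the $(1-\xi)$--adic valuation of $\tau'_M(\xi)$ depends only on the Frobenius class of $p$. In particular, so does the vanishing of $\tau_M(\xi)$.
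\end{Cor}

For a mapping torus, $\tau_M/\tau_{S^1\times S^2}$ is the trace of the monodromy in the quantum representation, up to the root of unity by which this projective representation is ambiguous. Hence \eqref{formula} is a character formula.

\begin{Cor}\label{char}
Let $\phi$ be a mapping class of a closed oriented surface whose action on $H_1$ has simple eigenvalues. Then its mapping torus $M$ is regular. At every admissible $\xi\ne1$, the trace of $\phi$ in the $SO(3)$ quantum representation equals $\sum_\alpha w(\alpha)\Phi_{\alpha,\xi}(\xi)$ up to a root of unity. Here $\alpha$ runs over $0$, $\infty$ and the eigenvalues.
\end{Cor}

The hypothesis holds for random mapping classes \cite{Ri}. Next we show that a smaller field than $\KK$ will not do in general.

\begin{Thm}\label{need}
Suppose that the roots of $\Delta$ are simple and that $G$ contains each of the $d$ transpositions $\alpha\leftrightarrow\alpha^{-1}$. If some $I\in\cR_{\KK',D'}$ satisfies $\ev_\xi(I)=\tau'_M(\xi)$ for almost all prime orders, then $\KK\subset\KK'$.
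\end{Thm}

\noindent{\bf Examples.} Write $\Delta(t)=C(t-2+t^{-1})$. If $M$ is regular, $d\ge1$, and $\xi$ has prime order $p\nmid D$, the constant term in Corollary \ref{cor}(c) gives (compare \cite{Oh})
\begin{equation}\label{lead}
\nu\,\tau'_M(\xi)\equiv\sum_{C(s)=0}\frac{(1+4/s)^{(p-1)/2}-1}{2\,C'(s)}\pmod{1-\xi}.
\end{equation}
For $0$--surgery on the trefoil, $C=1+s$, and the right side is congruent to $\frac12\big(\Jac{-3}{p}-1\big)$. For $0$--surgery on $6_2$ we have $C=1-s-s^2$, and $G$ is dihedral of order $8$. By Theorem \ref{need}, the invariants of this manifold cannot be unified over any abelian field.

Regularity cannot be dropped from Theorem \ref{main}(a). The $0$--surgery on the square knot is the double of the trefoil exterior, and its Alexander polynomial has double roots. Here $\tau'_M(\xi)$ is the Turaev--Viro invariant of that exterior, which is $\lfloor (r+1)/3\rfloor$ by \cite{CY}. At a prime $p>3$ this is $\frac13\big(p-\Jac p3\big)$, whereas part (b) forces $\ev_\xi(I_M)=-\frac13\Jac p3$.

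We do not obtain an exact unification for non-regular manifolds, for orders not prime to $D$, or for $b_1\ge2$.

\subsection{Plan of the paper}
We present $M$ as $0$--surgery on a knot in a rational homology sphere. In Section 1 we apply the Laplace transform to monomials of the quantum group. In Section 2 this gives a loop expansion of the knot at every admissible root, with control of its poles. In Section 3 we take residues and prove Theorem \ref{main}. The applications are derived in Section 4. The Appendix proves a version of MacMahon's theorem near roots of unity.

\section{Laplace transform}

We write $q=v^2=\exp h$, $\{y\}=y-y^{-1}$, $[n]=\{v^n\}/\{v\}$ and $(y)_k=\prod_{j=0}^{k-1}(1-q^jy)$. The color $n$ means the $n$--dimensional irreducible module $V_n$, and the unknot has colored Jones polynomial $[n]$.

\subsection{A surgery presentation}
Let $\Sigma\subset M$ be a connected oriented surface of genus $g$ generating $H_2(M,\Z)$. If $M$ is regular, take $g=d$. Integral surgery on a loop meeting $\Sigma$ once gives a rational homology sphere $N$ with $|H_1(N,\Z)|=\nu$. The dual knot $\cK$ bounds the punctured surface $\Sigma^\circ$, and $M$ is the $0$--surgery on $\cK$. If $V$ is the rational Seifert matrix of $\Sigma^\circ$, then $t^g\Delta(t)=\det(tV-V^T)$.

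We use two facts from \cite{BL,BBuL}. First, after connected sum with lens spaces whose orders are powers of primes dividing $\nu$, the manifold $N$ is surgery on an algebraically split link $\cL\subset S^3$. Its framings $b_1,\dots,b_l$ are integers, necessarily invertible in $\Z[1/D]$. Second, a lens space of order $b$ prime to $r$ has invariant
$$\Jac br\,q^c\,\{v^{1/b}\}/\{v\}\quad\text{at } q=\xi,$$
where $c\in\Z[1/2b]$ does not depend on $\xi$. Note that $\{v^{1/b}\}/\{v\}$ is a unit of $\Lambda_D$ with value $1/b$ at $q=1$.

Push $\Sigma^\circ$ into $S^3\setminus\cL$ and regard it as a disc with $2g$ bands. Then $\cK\cup\cL$ is algebraically split. Let $V_0$ be the Seifert matrix in $S^3$, and let $\ell$ be the matrix of linking numbers between the bands and $\cL$. Then
\begin{equation}\label{seif}
V=V_0-\ell\ {\rm diag}(1/b_i)\ \ell^T .
\end{equation}

Let $J(\lambda,\mathbf n)$ be the colored Jones polynomial of $\cK\cup\cL$ with all framings zero. With $q=\xi$, and all colors running over the odd numbers between $0$ and $2r$, put
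$$\tau_\lambda(\xi)=\frac{\sum_{\mathbf n}J(\lambda,\mathbf n)\prod_iq^{b_i(n_i^2-1)/4}[n_i]}{\prod_i\sum_nq^{b_i(n^2-1)/4}[n]^2}.$$
The surgery formula and multiplicativity under connected sum give
\begin{equation}\label{surg}
\tau'_M(\xi)=\theta(\xi)\,\frac{\sum_\lambda[\lambda]\,\tau_\lambda(\xi)}{\sum_\lambda[\lambda]^2}.
\end{equation}
Here $\theta\in\Lambda_D$ collects the contributions of the lens spaces, and $\theta(1)=1/\nu$. Their Jacobi symbols multiply to $\Jac\nu r$.

\subsection{The formal Laplace transform}
The Laplace transform $L_b$ of \cite{BBlL} replaces $q^{an}$ by $q^{-a^2/b}$. Put
$$A_k(n)=\frac{(q^n)_{k+1}(q^{-n})_{k+1}}{(1-q)(q^{k+1})_{k+1}}.$$
We quote the colored version of Theorem \ref{old}, in the form in which it is proved in \cite{Ha,Le,BBuL}.

\begin{thm}\label{known}
For odd $\lambda>0$ there is an expansion
$$J(\lambda,\mathbf n)\prod_i[n_i]=\sum_{\mathbf k\in\N^l}C_{\mathbf k}\prod_iA_{k_i}(n_i),\qquad C_{\mathbf k}\in\frac{(q^{k+1})_{k+1}}{1-q}\,\Z[q^{\pm1}],$$
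where $k=\max k_i$. The quotients $L_{b_i}(A_k)/L_{b_i}([n]^2)$ lie in $\Lambda_D$. The element
$$I_\lambda=\sum_{\mathbf k}C_{\mathbf k}\prod_i\frac{L_{b_i}(A_{k_i})}{L_{b_i}([n]^2)}\in\Lambda_D$$
satisfies $I_\lambda(\xi)=\tau_\lambda(\xi)$ for all admissible $\xi\ne1$.
\end{thm}

Give $h$ degree $2$ and each $n_i$ degree $-1$. Let $\cW$ be the ring of series in $h^{\pm1},n_1,\dots,n_l$ over $\Q$ which have finitely many monomials below any given degree. We topologize it by the lowest degree. The rules
$$L_b(n^{2j})=\frac{(2j)!}{j!}\,(-bh)^{-j},\qquad L_b(n^{2j+1})=0$$
preserve the degree and send $q^{an}$ to $q^{-a^2/b}$. So we have a continuous map
$$L:\cW\to\Q((h)),\qquad L(y)=\frac{(L_{b_1}\otimes\dots\otimes L_{b_l})\big(y\prod_i[n_i]\big)}{\prod_iL_{b_i}([n]^2)}.$$
Each $A_k$ has lowest degree at least $-2$, and $C_{\mathbf k}$ has lowest degree at least $2\max k_i$. Hence the expansion in Theorem \ref{known} converges in $\cW$, and
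\begin{equation}\label{taylor}
\text{the Taylor series of $I_\lambda$ at $q=1$ is }L\big(J(\lambda,\mathbf n)\big).
\end{equation}

\subsection{The Laplace transform of a monomial}
We use the conventions of \cite{Ha} for $U_h(sl_2)$. The generators are $E,F,H$, and
$$K=v^H,\quad e=\{v\}E,\quad F^{(k)}=F^k/[k]!,\quad \tF^{(k)}=v^{-k(k-1)/2}F^{(k)}K^k .$$
The quantum trace is $\tr_q^n(y)=\tr_{V_n}(K^{-1}y)$.

On a vector of weight $\mu$ in $V_n$, the element $F^{(k)}e^k$ acts by $\{v\}^k/[k]!$ times a product of $2k$ quantum integers whose arguments are affine in $n$ and $\mu$. Summing a polynomial over $\mu$ raises its total degree in $n,\mu$ by at most one. Therefore
\begin{equation}\label{deg}
\tr^n_q\big(\tF^{(k)}(K-1)^aK^se^k\big)\in\cW\text{ has lowest degree at least }a-1 .
\end{equation}
For an integer $b$ invertible in $\Z[1/D]$, put
$$\Omega_b(k,s)=L_b\big([n]\,\tr_q^n(\tF^{(k)}K^se^k)\big)\big/L_b([n]^2).$$
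For $b=\pm1$ these numbers are the values of the twist forms of \cite{HL}.

Let $\cE$ be a finite set and $\beta\in(\Z[1/D]^\times)^\cE$. A function $W:\N^\cE\to\Lambda_D$ is a {\em weight of ratio $\beta$} if the following holds for every admissible $\xi$ of order $r$ and every $a\in\{0,\dots,r-1\}^\cE$. Each Taylor coefficient at $\xi$ of $\beta^{-m}W(a+rm)$ is a polynomial in $m\in\N^\cE$, and the constant coefficient does not depend on $m$.

Products of weights are weights, and their ratios multiply. If $Q$ is a polynomial over $\Z[1/D]$, then $q^{Q(k)}$ is a weight of ratio $1$. If $\varepsilon\in\{\pm1\}^\cE$, then $\varepsilon^k$ is a weight of ratio $\varepsilon$, because $r$ is odd.

\begin{pro}\label{twist}
Each $\Omega_b(k,s)$ is the Taylor series of an element of $\Lambda_D$. Let $c\in\cE$, and let $s(k)$ be an affine function on $\N^\cE$ with integer coefficients. Then $\Omega_b(k_c,s(k))$ is a weight. Its ratio is $-1/b$ at $c$ and $1$ elsewhere.
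\end{pro}

\begin{proof}
Put $t_k(s)=v^{ks}\,\tr_{V_n}(F^{(k)}e^kK^s)$. Move one factor $E$ around the trace, using $KE=qEK$ and $EF^k=F^kE+[k]F^{k-1}[H-k+1]$. This gives
$$\{v^s\}\,t_k(s)=t_{k-1}(s+1)-t_{k-1}(s-1),\qquad t_0(s)=\{v^{ns}\}/\{v^s\}.$$
So $\psi_k(s)=L_b([n]t_k(s))/L_b([n]^2)$ satisfies the same recursion, and
$$\psi_0(s)=q^{-(s^2-1)/4b}\,\gamma(v^s),\qquad \gamma(X)=\frac{\{X^{1/b}\}\{v\}}{\{X\}\{v^{1/b}\}} .$$
The coefficients of $\psi_k(s)$ in $h$ are polynomials in $s$, so the recursion determines them. The number $\Omega_b(k,s)$ is $\psi_k(k+s-1)$ times a power of $q$ with quadratic exponent. It therefore suffices to study $\psi_k(s)$.

For $r$ prime to $D$, complete $\Z[1/D][q^{\pm1},X^{\pm1}]$ at $(q^r-1,X^r-1)$. The completion contains $X^{1/b}$, and it has the automorphism $\mathsf P:X\mapsto vX$. An element which is odd under $X\mapsto X^{-1}$ is $\{X\}$ times a unique even element. So $\gamma$ is an even element, and the operator
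$$\partial=\{X\}^{-1}(\mathsf P_b-\mathsf P_b^{-1}),\qquad \mathsf P_b^{\pm1}=q^{-1/4b}X^{\mp1/b}\,\mathsf P^{\pm1},$$
preserves the even elements. The recursion says that
$$\psi_k(s)=q^{-(s^2-1)/4b}\,(\partial^k\gamma)(v^s).$$
This holds compatibly for all $r$, which proves the first claim.

Now expand at $\xi$, with $\epsilon=q-\xi$ and $Y=X^r+X^{-r}-2$. Induction on $k$ gives Cooper's formula \cite{Co}:
$$\partial^k=\sum_{j=0}^k(-1)^j\frac{[k]!}{[j]!\,[k-j]!}\ \frac{\{Xv^{k-2j}\}}{\prod_{i=0}^k\{Xv^{i-j}\}}\ \mathsf P_b^{\,k-2j}.$$
For $k=r$ and $q=\xi$ only $j=0$ and $j=r$ survive. Hence, modulo $\epsilon$, the operator $\partial^r$ is multiplication by
$$-\{X^{r/b}\}/\{X^r\}\equiv-1/b\pmod Y .$$
The coefficient of $\epsilon^j$ in $\mathsf P_b^{\pm1}$ is a substitution fixing $Y$, composed with a differential operator of order at most $j$. So the coefficient of $\epsilon^j$ in $\partial$ lowers the $Y$--adic order of an even element by at most $j$. Filter the even elements by giving $Y$ order $1$ and $\epsilon$ order $2$. Then $\mathcal N=-b\,\partial^r-1$ strictly raises the order. For $0\le a<r$,
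$$\partial^{a+rm}\gamma=(-1/b)^m\sum_{i\ge0}\binom mi\mathcal N^i\partial^a\gamma .$$
Modulo any power of $(\epsilon,Y)$ the sum is a polynomial in $m$. Modulo $(\epsilon,Y)$ it does not depend on $m$. Finally substitute $X=v^s$, with $s$ in a fixed class modulo $r$. Then $Y$ becomes divisible by $\epsilon$, the Taylor coefficients are polynomials in $s$, and the constant one does not depend on $s$.
\end{proof}

\section{Loop expansions for knots in rational homology spheres}

\begin{thm}\label{loop}
For admissible $\xi$ of order $r$ there are series
$$J_\xi(x,q)\in\Z[1/D,\xi][x^{\pm1},\Delta(x^r)^{-1}][[q-\xi]]$$
with the following properties.

(a) The family $(J_\xi)$ glues.

(b) $J_\xi(x,\xi)=x^gB_\xi(x)\big/\big(x^{rg}\Delta(x^r)\big)$ for a polynomial $B_\xi$, and $B_1=1$.

(c) $J_\xi(x^{-1},q)=J_\xi(x,q)$.

(d) $[\lambda]\,J_\xi(\xi^\lambda,\xi)=\tau_\lambda(\xi)$ for odd $\lambda>0$ and $\xi\neq1$.
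\end{thm}

Part (a) makes sense because $\Delta(x^{pr})\equiv\Delta(x^r)^p \pmod p$. For knots in $S^3$, the series and their gluing are due to \cite{Ro,GW}. In that case the simple denominator in (b) appears in \cite{Wi,BH}, and the order at $x=0$ corresponds to the genus bound of \cite{LV}. We prove all four statements together, for knots in rational homology spheres. The use of MacMahon's theorem follows \cite{HuL,GW}.

\subsection{Sums over circulations}
Let $\Gamma$ be a finite directed graph with edge set $\cE$. A {\em circulation} is a vector $k\in\N^\cE$ whose incoming and outgoing sums ${\rm in}_y(k)$ and ${\rm out}_y(k)$ agree at each vertex $y$. Put
$$\binom\Gamma k_q=\frac{\prod_y(q)_{{\rm out}_y(k)}}{\prod_{c\in\cE}(q)_{k_c}},\qquad \delta(\mathbf z)=\det(1-\mathsf A(\mathbf z)),$$
where $\mathsf A(\mathbf z)_{yy'}$ is the sum of the variables $z_c$ over the edges from $y$ to $y'$. Thus $\binom\Gamma k_q$ is the product, over all vertices, of the $q$--multinomial coefficients of the outgoing edges. The next statement is proved in the Appendix.

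\begin{pro}\label{mac}
Let $W$ be a weight of ratio $\beta$. Let $Z_\xi$ be the expansion at an admissible $\xi$ of order $r$ of
$$Z=\sum_{k\ {\rm circulation}}W(k)\binom\Gamma k_q\mathbf z^k .$$
The coefficients of $Z_\xi$ in $q-\xi$ lie in $\Z[1/D,\xi][\mathbf z,\delta(\beta\mathbf z^r)^{-1}]$, and the family $(Z_\xi)$ glues in these rings. The constant coefficient is a polynomial divided by $\delta(\beta\mathbf z^r)$. For $\xi=1$ this polynomial is $W(0)|_{q=1}$.
\end{pro}

\subsection{The state sum}
Cut $\cK\cup\cL$ open to a bottom tangle $\cT=\cT_0\cup\dots\cup\cT_l$. Draw $\cT_0$ as the boundary of a half-disc with $2g$ flat bands. We arrange that nothing crosses the half-disc, and that each $\cT_i$ with $i\ge1$ has writhe zero and at least one self-crossing. The components run from right to left, so on a vertical stretch of a band the left edge points down.

Recall the universal invariant $J_\cT$ from \cite{Ha}. A crossing is labeled by
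\begin{align*}
\mathsf R&=q^{H\otimes H/4}\sum_nq^{n(n-1)/2}\tF^{(n)}K^{-n}\otimes e^n\quad\text{or}\\
\mathsf R^{-1}&=q^{-H\otimes H/4}\sum_n(-1)^n\tF^{(n)}\otimes K^{-n}e^n ,
\end{align*}
with the antipode $S$ applied on upward strands. A maximum traversed from left to right is labeled by $K$, and such a minimum by $K^{-1}$. The labels are multiplied along each component.

For $\lambda\in\Z$ put $\chi_\lambda(\tF^{(a)}K^se^m)=\delta_{a0}\delta_{m0}v^{s(\lambda-1)}$ and
$$G_\lambda(\mathbf n)=(\chi_\lambda\otimes\tr_q^{n_1}\otimes\dots\otimes\tr_q^{n_l})(J_\cT).$$
The $l$ traces leave a central element, and $\chi_\lambda$ is its scalar on a vector of highest weight $\lambda-1$. Hence $G_{-\lambda}=G_\lambda$, and $[\lambda]G_\lambda(\mathbf n)=J(\lambda,\mathbf n)$ for $\lambda>0$.

\begin{lem}\label{state}
There is a graph $\Gamma$ with three disjoint sets of edges, called crossing edges, marked edges and closing edges $c_1,\dots,c_l$, such that for $x=q^\lambda$
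$$G_\lambda(\mathbf n)=x^g\sum_{k\ {\rm circulation}}\varepsilon^kq^{Q(k)}x^{\iota(k)}\binom\Gamma k_q\ \prod_{i=1}^l\tr_q^{n_i}\big(\tF^{(k_{c_i})}K^{s_i(k)}e^{k_{c_i}}\big).$$
Here $\varepsilon\in\{\pm1\}^\cE$, $Q$ is a quadratic polynomial over $\Z[1/2]$, the $s_i$ are affine over $\Z$, and $\iota(k)$ is the sum of $k$ over the marked edges. Every directed cycle contains a crossing edge. The series is summed in increasing order of the sum $|k|$ over the crossing edges, and it then converges $h$--adically.
\end{lem}

\begin{proof}
Write $\doteq$ for equality up to termwise signs with linear exponent and powers of $q$ with quadratic exponent. By quasitriangularity we may treat a band as one strand, on which a label $y$ becomes $\nabla(y)=\sum y_{(1)}\otimes S(y_{(2)})$. By \cite[Section 2.3]{Ha}, $\nabla(H)=H\otimes1-1\otimes H$ and
\begin{align*}
\nabla(e^n)&\doteq\sum_{j+j'=n}\binom nj_qe^{j'}K^j\otimes K^{-j}e^j,\\
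\nabla(\tF^{(n)})&\doteq\sum_{j+j'=n}\tF^{(j')}K^j\otimes K^{-j}\tF^{(j)},\\
\tF^{(a)}\tF^{(n)}&\doteq\binom{a+n}a_q\tF^{(a+n)},\\
e^m\tF^{(n)}&\doteq\sum_{0\le i\le p}\binom mp_q\binom pi_q\tF^{(n-p)}K^{2i}e^{m-p}.
\end{align*}
In the last line a product $\prod_j(q^{j}K^2-1)$ over $p$ consecutive values of $j$ has been expanded by the $q$--binomial theorem.

Each summation index will be an edge. We write $(i,j\to m)$ for a vertex with incoming edges $i,j$ and outgoing edge $m$, and so on. The index $n$ of a crossing is a crossing edge. If its $\tF$ lies on a band, we add a vertex $(j,j'\to n)$. If its $e$ lies on a band, we add a vertex $(n\to j,j')$.

Multiply the labels on each component from left to right, keeping the product in the form $\tF^{(a)}\cdot(\text{function of }H)\cdot e^m$. Let $a',m'$ be the exponents after one more factor. A factor $e^n$ gives a vertex $(m,n\to m')$. A factor $\tF^{(n)}$ gives four vertices
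$$(m\to m',p),\quad(p\to i,i'),\quad(a'\to a,n'),\quad(i,i',n'\to n).$$
In all cases the coefficient is the $q$--multinomial coefficient of the outgoing edges. The initial $a$ and $m$ are zero, and we delete these edges. On $\cT_0$ the functional $\chi_\lambda$ forces the final $a$ and $m$ to be zero, and we delete them too. On the other components the trace forces them to be equal, and we join them into a closing edge. The marked edges are the edges $i$ which come from $\cT_0$. The $m$--edges of a component form a path that is fed only from crossings, and the $a$--edges form a path that drains only into crossings. So every cycle contains a crossing edge. Convergence holds because $e$ is divisible by $h$.

It remains to collect the Cartan factors. Moving $H$ past $e^n$ or $\tF^{(n)}$ shifts it by $\pm2n$. In the product of the factors $q^{\pm H\otimes H/4}$, the part quadratic in the $H$'s cancels, since the linking matrix is zero. What remains is a power of $q$ with quadratic exponent, and powers of $K$ with linear exponents.

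On $\cT_0$ the two terms of $\nabla(H)$ cancel up to such shifts, and $\nabla(K)$, $\nabla(e^n)$ and $\nabla(\tF^{(n)})$ have total degree zero in $K$. So the crossings contribute no power of $K$ to $\cT_0$. Each extremum of a band gives exactly one labeled extremum of $\cT_0$, and each band has one more maximum than minima. The exponent of $K$ on $\cT_0$ is therefore $2g+2\iota(k)$. Finally, $\chi_\lambda(K^2)=x/q$.
\end{proof}

Give each edge $c$ the value $\varepsilon_c$, multiplied by $z$ on crossing edges, by $u_i$ on $c_i$, and by $x$ on marked edges. Denote the resulting value of $\delta$ by $\delta(z,u,x)$. We compute it by a Gaussian calculation of the kind used in \cite{BV}.

\begin{lem}\label{det}
There is an integer matrix $\Theta$, depending only on the order of the feet of the bands, such that
$$\delta(z,u,x)=\det\Big(1-(x-1)\,\Theta\,\big(zV_0+z^2\ell\ {\rm diag}(u_i)\ \ell^T\big)\Big).$$
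In particular $\delta(z,u,1)=1$.
\end{lem}

\begin{proof}
By the last part of Proposition \ref{mac}, $1/\delta(z,u,x)$ is the state sum without $x^g$, modified as follows. We set $q=1$ and insert $z^{|k|}$. On $\cT_i$, $i\ge1$, we set $K=1$ and replace the trace by $\tF^{(a)}e^m\mapsto\delta_{am}u_i^a$.

Now $\tF^{(n)}=f^n/n!$, and $ef-fe$ is $x-1$ on $\cT_0$ and zero on the other components. So a word is evaluated by Wick's rule, as a sum over the matchings of its letters $e$ with its letters $f$. On $\cT_0$ a pair contributes $x-1$ if $e$ precedes $f$, and $0$ otherwise. On $\cT_i$ a pair contributes $u_i$.

Orient the cores of the bands. A crossing of sign $\pm$ is labeled by $\exp(\pm z\,f\otimes e)$. On a band, each letter stands for the difference of its two copies at the ends of a cross-section. The pairing of two such differences depends only on the two bands. Indeed, when one cross-section slides past another on the same band, two of the four terms change by opposite amounts. Write $(x-1)\Theta$ for this pairing.

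We may therefore use one pair of variables $f_a,e_a$ for each band and for each $\cT_i$, $i\geq 1$. The product of all labels is $\exp(z\sum\kappa_{ab}f_ae_b)$, where $\kappa_{ab}$ counts with signs the crossings of $a$ over $b$. By Wick's rule its value is $\det(1-z\Pi\kappa)^{-1}$, where
$$\Pi=\begin{pmatrix}(x-1)\Theta&0\\0&{\rm diag}(u_i)\end{pmatrix},\qquad\kappa=\begin{pmatrix}V_0&\ell\\ \ell^T&0\end{pmatrix}.$$
Taking a Schur complement gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{loop}}
By Proposition \ref{twist},
$$W(k)=\varepsilon^kq^{Q(k)}\prod_i\Omega_{b_i}(k_{c_i},s_i(k))$$
is a weight. Let $Z$ be its sum over circulations. In the rational coefficients of $Z_\xi$, substitute $z_c=x$ on the marked edges and $z_c=1$ on the others. Define $J_\xi(x,q)$ as $x^g$ times the result. The denominator becomes $\delta_0(x^r)$, where $\delta_0(x)=\delta(1,(-1/b_i)_i,x)$. The substitution is allowed because $\delta_0(1)=1$.

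\begin{lem}\label{agree}
For all $\lambda\in\Z$, $G_\lambda$ lies in $\cW$ and $J_1(q^\lambda,q)=L(G_\lambda)$.
\end{lem}

\begin{proof}
Let $x=q^\lambda$. Let $\fm$ be the ideal $(h,K_1-1,\dots,K_l-1)$ of the ring $\Q[[h]][K_1^{\pm1},\dots,K_l^{\pm1}]$. Consider
$$\sum_{k\ {\rm circulation}}\varepsilon^kq^{Q(k)}x^{\iota(k)}\binom\Gamma k_qz^{|k|}\prod_iu_i^{k_{c_i}}K_i^{s_i(k)} .$$
Each power of $z$ receives finitely many terms, since every cycle contains a crossing edge. Apply Proposition \ref{mac} at $\xi=1$ to the weight $\varepsilon^kq^{Q(k)}$. The denominator is congruent to $\delta(z,u,1)=1$ modulo $\fm$. So modulo any power of $\fm$ the series is a polynomial in $z$ and the $u_i$.

By \eqref{deg}, the part of the state sum with $|k|=m$ therefore tends to zero in $\cW$ as $m\to\infty$. We may apply $L$ to these parts separately, and obtain
$$L(G_\lambda)=x^g\sum_{m\ge0}\ \sum_{|k|=m}W(k)\binom\Gamma k_qx^{\iota(k)} .$$
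Insert $z^m$ on the right. By Proposition \ref{mac} and Lemma \ref{det} again, the result is a polynomial in $z$ modulo any power of $h$. Its value at $z=1$ can thus be read from the rational expression, and it is $J_1(q^\lambda,q)$.
\end{proof}

By \eqref{seif} and Lemma \ref{det}, $\delta_0(x)=\det(1-(x-1)\Theta V)$. Suppose first that $\cL$ is empty. Then Lemma \ref{agree} identifies $J_1$ with the Melvin--Morton expansion of a knot in $S^3$. Its leading term is $1/\Delta(x)$ by \cite{BG}, and it is $x^g/\delta_0(x)$ by Proposition \ref{mac}. Thus
$$\det(1-(x-1)\Theta V)=\det(xV-V^T).$$
By twisting and linking the bands we can add any symmetric integer matrix to $V$. Both sides are polynomials in $V$, so the identity also holds after adding a symmetric rational matrix. Hence $\delta_0(x)=x^g\Delta(x)$ in all cases. Parts (a) and (b) now follow from Proposition \ref{mac}.

Since $\Delta(1)=1$, we may substitute $x=q^\lambda$ in $J_\xi$, and this gives a glued family in $\Z[1/D,\xi][[q-\xi]]$. By \eqref{taylor} and Lemma \ref{agree}, the families $[\lambda]J_\xi(q^\lambda,q)$ and $(I_\lambda)_\xi$ agree at $\xi=1$. So they agree at all $\xi$, which proves (d).

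In the same way $G_{-\lambda}=G_\lambda$ gives $J_\xi(q^{-\lambda},q)=J_\xi(q^\lambda,q)$. As a power series in $x-1$ and $q-\xi$, the difference $J_\xi(x^{-1},q)-J_\xi(x,q)$ vanishes on the infinitely many curves $x=q^{rj}$. Hence it is zero, which proves (c). \qed

\section{Manifolds with first Betti number one}

\subsection{Rigidity of the ring}

\begin{lem}\label{rigid}
Let $I\in\cR_{\KK,D}$.

(a) If $T_\sigma(I)=0$ for all $\sigma\in G$, then $I=0$.

(b) Let $\xi$ be admissible of order $p^k$, and let $\fp\mid p$ have Frobenius element $\sigma$. Then $T_{\sigma^k}(I)$ converges $\fp$--adically at $q=\xi$ to $\ev_\xi(I)$.

(c) Suppose that $T_\sigma(I)$ vanishes to order $j\le\infty$ at $q=1$. For almost all primes $p$ whose Frobenius class contains $\sigma$, and for $\xi$ of order $p$, the $(1-\xi)$--adic valuation of $\ev_\xi(I)$ is $j$.
\end{lem}

\begin{proof}
The map $f\mapsto f_1$ is injective on $\cH_R$, by induction along $p$--steps. The map $\KK\otimes\KK\to\prod_\sigma\KK$, $a\otimes a'\mapsto(\sigma(a)a')_\sigma$, is bijective. As $R$ is flat over $\Z$, this proves (a).

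Write $I=\sum a\otimes f$. The number $\ev_\xi(I)$ is fixed by $\varphi_p$, and $\varphi_p$ acts as $\sigma$ on the completion $R_\fp$. Therefore
$$\ev_\xi(I)=\sum\sigma^k(a)\,(\varphi_p^kf_\xi)(\xi)=\sum\sigma^k(a)\,f_1|_{q=\xi},$$
which is (b). For $k=1$, the element $1-\xi$ is a uniformizer of $R_\fp[\xi]$. The first nonzero coefficient of $T_\sigma(I)$ is a unit at almost all $\fp$. So (c) follows from (b).
\end{proof}

\subsection{Residues}
Let $R'$ be an $R$--algebra. We embed $R'[t^{\pm1},\Delta(t)^{-1}]$ in $R'((t))$. Every element $y$ of this ring has a unique partial fraction decomposition
$$y=y_*+\sum_{\Delta(\alpha)=0}y_\alpha .$$
Here $y_*$ is a Laurent polynomial, and $y_\alpha$ is a linear combination of the functions $(1-t/\alpha)^{-j}$ with $j\ge1$. Let $y_{*,0}$ be the constant term of $y_*$. The residues of $y\,dt/t$ are
$$\rho_\alpha(y)=-y_\alpha(0),\qquad\rho_\infty(y)=-y_{*,0},\qquad\rho_0(y)=y_{*,0}+\sum y_\alpha(0).$$

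Call $y$ {\em tame} if $y_*$ is constant and only $j=1$ occurs. With $w(0)=\frac12$ and $w(\infty)=-\frac12$, a tame $y$ satisfies
\begin{equation}\label{tame}
y(1)=\sum_\alpha w(\alpha)\,\rho_\alpha(y),
\end{equation}
where $\alpha$ runs over $0$, $\infty$ and the roots. It suffices to check this for $y=1$ and for $y=(1-t/\alpha)^{-1}$. In the second case both sides equal $\alpha/(\alpha-1)$.

Let $U_r(\sum y_jx^j)=\sum y_{rj}t^j$. For a Laurent polynomial $B$ we have
$$U_r\big(B(x)/\Delta(x^r)^j\big)=U_r(B)/\Delta(t)^j .$$
Define, coefficientwise in $q-\xi$,
$$f_\xi=\tfrac12(2-x-x^{-1})\,\theta_\xi\,J_\xi(x,q),\qquad\Phi_{\alpha,\xi}=\rho_\alpha(U_rf_\xi)\in R[\xi][[q-\xi]].$$
For knots in $S^3$, the next statement corresponds to the lift of Ohtsuki's residues in \cite{GW}.

\begin{pro}\label{res}
Each $\Phi_\alpha=(\Phi_{\alpha,\xi})_\xi$ lies in $\cH_R$, and $\sigma\Phi_\alpha=\Phi_{\sigma\alpha}$ for $\sigma\in G$.
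\end{pro}

\begin{proof}
The second claim holds because $G$ fixes the coefficients of $f_\xi$. For the first, take a $p$--step $(\xi,\xi')$ and a prime $\fp\mid p$ with Frobenius element $\sigma$. We work over $R'=R_\fp[\xi']/p^n$ and claim that
\begin{equation}\label{cartier}
\rho_{\sigma\alpha}(U_py)=\rho_\alpha(y).
\end{equation}
The function $(1-t/\alpha)^{-j}$ is a polynomial of degree $(p-1)j$ divided by $(1-t^p/\alpha^p)^j$. So $U_p$ sends it to a combination of positive powers of $(1-t/\alpha^p)^{-1}$. The element $\alpha^p-\sigma\alpha$ is nilpotent in $R'$, so this is also a combination of positive powers of $(1-t/\sigma\alpha)^{-1}$. Moreover $U_p$ preserves Laurent polynomials. Thus $(U_py)_{\sigma\alpha}=U_p(y_\alpha)$ and $(U_py)_*=U_p(y_*)$. Since $U_p$ preserves constant terms, \eqref{cartier} follows.

By Theorem \ref{loop}(a) we have $f_{\xi'}=f_\xi$ over $R'$. Hence
$$\varphi_p\Phi_{\alpha,\xi'}=\rho_{\sigma\alpha}(U_pU_rf_\xi)=\rho_\alpha(U_rf_\xi)=\Phi_{\alpha,\xi}$$
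over $R'$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Define $I_M$ by \eqref{formula}. It lies in $\cR_{\KK,D}$ by Proposition \ref{res}.

Let $\xi$ be admissible of order $r>1$. As $\lambda$ runs over the odd numbers between $0$ and $2r$, the number $x=\xi^\lambda$ runs once over the $r$--th roots of unity. Also $[\lambda]^2$ is proportional to $2-x-x^{-1}$, whose sum is $2r$. So \eqref{surg} and Theorem \ref{loop}(d) give
\begin{equation}\label{value}
\tau'_M(\xi)=\frac1r\sum_{x^r=1}f_\xi(x,\xi)=y(1),\qquad\text{where }y=U_r\big(f_\xi(x,\xi)\big).
\end{equation}
On the other hand, $\ev_\xi(I_M)=\sum w(\alpha)\rho_\alpha(y)$. By \eqref{tame}, the two numbers agree whenever $y$ is tame.

(a) Let $M$ be regular, so that $g=d$. By Theorem \ref{loop}(b), $y$ is a Laurent polynomial divided by $\Delta(t)$. Its poles at the roots of $\Delta$ are therefore simple. Since $g=d$, the polynomial $x^{rg}\Delta(x^r)$ does not vanish at $0$. So $f_\xi(x,\xi)$ has at most a simple pole at $x=0$. As $r>1$, the function $y$ has no pole at $t=0$. By Theorem \ref{loop}(c), $y(t^{-1})=y(t)$, so it has no pole at $\infty$ either. Hence $y$ is tame.

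(b) Let $r=p>A$, and work over $R_\fp[\xi]/(1-\xi)^A$. This ring has characteristic $p$, and in it $\alpha^p=\sigma\alpha$. By gluing,
$$f_\xi(x,\xi)=\sum_{i<A}(\xi-1)^if_{1,i}(x),$$
where the $f_{1,i}$ are the Taylor coefficients of $f_1$. These finitely many functions do not depend on $p$. For large $p$, all their poles, including those at $0$ and $\infty$, have order less than $p$. Then $U_p$ sends their Laurent polynomial parts to constants. For $1\le j<p$ it sends
$$(1-x/\alpha)^{-j}=(1-x/\alpha)^{p-j}\big/(1-x^p/\alpha^p)$$
to $(1-t/\sigma\alpha)^{-1}$. So $y$ is tame over this ring, and the congruence follows.

Let $I$ be the difference of two elements satisfying these congruences. By Chebotarev's theorem, each $\sigma$ is a Frobenius element at infinitely many primes. Lemma \ref{rigid}(c) then gives $T_\sigma(I)=0$ for all $\sigma$, so $I=0$. In particular $I_M$ does not depend on the choices made in Sections 1 and 2. \qed

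\section{Applications}

\noindent{\bf Proof of Corollary \ref{cor}.}
Parts (b), (c) and (d) follow from Theorem \ref{main}(a) and the three parts of Lemma \ref{rigid}.

For (a), let $\nu'$ be the order of the torsion of $H_1(M',\Z)$. Replace $D$ by $DD'$, and let $\KK$ be generated by $\sqrt{\nu\nu'}$ and the roots of both Alexander polynomials. The family $f_\xi=\Jac{\nu\nu'}r\sqrt{\nu\nu'}$ lies in $\cH_R$. Hence $u=(\nu\nu')^{-1/2}\otimes f$ lies in $\cR_{\KK,DD'}$, and $\ev_\xi(u)=\Jac{\nu\nu'}r$. By Theorem \ref{main}(a),
$$\ev_\xi(I_M-uI_{M'})=\Jac\nu r\frac{\tau_M(\xi)-\tau_{M'}(\xi)}{\tau_{S^1\times S^2}(\xi)} .$$
If this vanishes for almost all prime orders, then $I_M=uI_{M'}$ by Lemma \ref{rigid}, and it vanishes for all admissible $\xi\ne1$. In fact infinitely many primes from each Frobenius class suffice. \qed

\medskip\noindent{\bf Proof of Corollary \ref{char}.}
Let $g$ be the genus of the surface. The eigenvalue $1$ of a symplectic matrix has even multiplicity, so it does not occur, and $b_1(M)=1$. The polynomial $t^g\Delta(t)$ is proportional to the characteristic polynomial. So it has $2g$ simple roots, and the fiber has genus $d$. Thus $M$ is regular, and Theorem \ref{main}(a) applies. \qed

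\medskip\noindent{\bf Proof of Theorem \ref{need} and of \eqref{lead}.}
We may assume $d\ge1$. Put $c_\alpha=\Phi_{\alpha,1}(1)$. These are the residues of the tame function $(2-t-t^{-1})/(2\nu\Delta(t))$. At a root $\alpha$, with $s=\alpha-2+\alpha^{-1}$, we find
$$c_\alpha=-\frac{s}{2\nu\,C'(s)\,(\alpha-\alpha^{-1})},\qquad w(\alpha)=-\frac{\alpha-\alpha^{-1}}{2s}.$$
Both numbers are nonzero, and both change sign under $\alpha\mapsto\alpha^{-1}$.

By the uniqueness argument for Theorem \ref{main}(b), $I=I_M$ in $\cR_{\KK\KK',DD'}$. Choose one root $\alpha_i$ from each reciprocal pair, and evaluate the second tensor factor at $q=1$. We obtain
$$1\otimes c_0+\sum_{i=1}^d2w(\alpha_i)\otimes c_{\alpha_i}\in\KK'\otimes_\Q\KK',\qquad c_0\in\Q .$$
The $i$--th transposition negates $c_{\alpha_i}$ and fixes the other $c_{\alpha_j}$. So the numbers $1,c_{\alpha_1},\dots,c_{\alpha_d}$ are linearly independent over $\Q$. It follows that $w(\alpha_i)\in\KK'$, and hence $\alpha_i\in\KK'$, for all $i$. This proves Theorem \ref{need}.

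For \eqref{lead}, Corollary \ref{cor}(c) gives $\tau'_M(\xi)\equiv\sum w(\alpha)^pc_\alpha$, while \eqref{tame} gives $\sum w(\alpha)c_\alpha=0$. In the difference, the terms at $0$ and $\infty$ vanish modulo $p$. At a root we have $w(\alpha)c_\alpha=1/(4\nu C'(s))$ and $4w(\alpha)^2=1+4/s$. Each $s$ comes from two roots, and \eqref{lead} follows. \qed

\section*{Appendix}

We prove Proposition \ref{mac}. Fix $\xi$ of order $r$, and work at first over $\Q(\xi)$.

\medskip\noindent{\em One vertex.}
Let $z_1,\dots,z_n$ be the variables of the edges leaving a vertex. Put $\vartheta_i=z_i\,\partial/\partial z_i$ and $\mathsf s=1-\sum z_i^r$. Let $\mathcal C$ be the span of the series
$$\mathbf z^a/\mathsf s^{\,m},\qquad a\in\N^n,\quad a_1+\dots+a_n<rm .$$
This space is stable under the $\vartheta_i$, under the substitutions $z_i\mapsto\xi z_i$, and under multiplication by $\mathsf s^{-1}$ times a monomial of degree $r$.

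Put $\mathsf B=\sum_iz_i\,q^{\vartheta_1+\dots+\vartheta_{i-1}}$. By the $q$--Pascal rule, the generating series of the $q$--multinomial coefficients is $\sum_{j\ge0}\mathsf B^j(1)$. The terms of $\mathsf B$ $q$--commute, so $\mathsf B^r=\sum z_i^r$ at $q=\xi$. Write $1-\mathsf B^r=\mathsf s-\mathsf E$. Then $\mathsf E$ is divisible by $q-\xi$, and the Taylor coefficients of $\mathsf s^{-1}\mathsf E$ preserve $\mathcal C$. Now
$$\sum_{j\ge0}\mathsf B^j(1)=\sum_{j\ge0}(\mathsf s^{-1}\mathsf E)^j\,\mathsf s^{-1}(1+\mathsf B+\dots+\mathsf B^{r-1})(1).$$
So all Taylor coefficients of this series lie in $\mathcal C$, and the constant one involves only $m=1$.

\medskip\noindent{\em The weight.}
Multiply these series over all vertices, and then multiply the coefficient of each $\mathbf z^k$ by $W(k)$. By the definition of a weight, the last operation amounts to projecting to residue classes of $k$ modulo $r$, applying polynomials in the $\vartheta_c$, and replacing $\mathbf z^r$ by $\beta\mathbf z^r$. No $\vartheta_c$ is needed for the constant coefficient. Thus each Taylor coefficient of $\sum_{k\in\N^\cE}W(k)\binom\Gamma k_q\mathbf z^k$ is a linear combination of series
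\begin{equation}\label{term}
\mathbf z^a\prod_y\Big(1-\sum_{c\text{ leaving }y}\beta_cz_c^r\Big)^{-m_y},\qquad{\rm out}_y(a)<rm_y .
\end{equation}
For the constant coefficient all $m_y$ equal $1$.

\medskip\noindent{\em Circulations.}
We extract the part of \eqref{term} supported on circulations by Good's method \cite{Go}. It is zero unless all the numbers
$$n_y=\frac{{\rm in}_y(a)-{\rm out}_y(a)}r+m_y-1$$
are integers. In that case $n_y\ge0$, by the inequality in \eqref{term}. Take one variable $X_y$ for each vertex, and put $Y=(1-\mathsf A(\beta\mathbf z^r))X$. For small complex $\mathbf z$, the required part is
$$\mathbf z^a\oint_{|X_y|=1}\ \prod_y\frac{X_y^{n_y}}{Y_y^{m_y}}\,\frac{dX_y}{2\pi\sqrt{-1}} .$$
The torus can be deformed to $|Y_y|=1$ without meeting a pole. So the integral is $\delta(\beta\mathbf z^r)^{-1}$ times the coefficient of $\prod Y_y^{m_y-1}$ in the polynomial $\prod X_y^{n_y}$. This lies in $\Q[\mathbf z,\delta(\beta\mathbf z^r)^{-1}]$.

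We have $\sum n_y=\sum(m_y-1)$. So if all $m_y=1$, then all $n_y=0$, and the integral is $1/\delta(\beta\mathbf z^r)$. If also $r=1$, then $a=0$. This proves the claims about the constant coefficient.

\medskip\noindent{\em Integrality and gluing.}
Each Taylor coefficient of $Z_\xi$ is a power series in $\mathbf z$ over $\Z[1/D,\xi]$. Its product with a large power of $\delta(\beta\mathbf z^r)$ is therefore a polynomial over that ring.

Let $(\xi,\xi')$ be a $p$--step. Then $\delta(\beta\mathbf z^{pr})\equiv\delta(\beta\mathbf z^r)^p\pmod p$. So, modulo $p^n$, the series $Z_{\xi'}$ and the re-expansion of $Z_\xi$ both have coefficients in
$$(\Z[\xi']/p^n)[\mathbf z,\delta(\beta\mathbf z^r)^{-1}].$$
This ring embeds in $(\Z[\xi']/p^n)[[\mathbf z]]$, because $\delta(0)=1$. There the two series agree, since the coefficient of each $\mathbf z^k$ in $Z$ lies in $\Lambda_D$. \qed

\begin{thebibliography}{GSWZ}

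\bibitem[BG]{BG} D. Bar-Natan, S. Garoufalidis, {\em On the Melvin--Morton--Rozansky conjecture}, Invent. Math. 125 (1996), 103--133.

\bibitem[BV]{BV} D. Bar-Natan, R. van der Veen, {\em Perturbed Gaussian generating functions for universal knot invariants}, arXiv:2109.02057.

\bibitem[BBlL]{BBlL} A. Beliakova, C. Blanchet, T. Le, {\em Laplace transform and universal $sl_2$ invariants}, arXiv:math/0509394.

\bibitem[BBuL]{BBuL} A. Beliakova, I. B\"uhler, T. Le, {\em A unified quantum $SO(3)$ invariant for rational homology $3$--spheres}, Invent. Math. 185 (2011), 121--174.

\bibitem[BH]{BH} A. Beliakova, K. Hikami, {\em Non-semisimple invariants and Habiro's series}, arXiv:2009.13285.

\bibitem[BL]{BL} A. Beliakova, T. Le, {\em Integrality of quantum $3$--manifold invariants and a rational surgery formula}, Compos. Math. 143 (2007), 1593--1612.

\bibitem[CY]{CY} Q. Chen, T. Yang, {\em Volume conjectures for the Reshetikhin--Turaev and the Turaev--Viro invariants}, Quantum Topol. 9 (2018), 419--460.

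\bibitem[Co]{Co} S. Cooper, {\em The Askey--Wilson operator and the ${}_6\phi_5$ summation formula}, South East Asian J. Math. Math. Sci. 1 (2002), 71--82.

\bibitem[GSWZ]{GSWZ} S. Garoufalidis, P. Scholze, C. Wheeler, D. Zagier, {\em The Habiro ring of a number field}, arXiv:2412.04241.

\bibitem[GW]{GW} S. Garoufalidis, C. Wheeler, {\em A lift of the colored Jones polynomial of a knot}, arXiv:2603.01619.

\bibitem[Go]{Go} I. J. Good, {\em A short proof of MacMahon's `Master Theorem'}, Proc. Cambridge Philos. Soc. 58 (1962), 160.

\bibitem[Ha]{Ha} K. Habiro, {\em A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres}, Invent. Math. 171 (2008), 1--81.

\bibitem[HL]{HL} K. Habiro, T. Le, {\em Unified quantum invariants for integral homology spheres associated with simple Lie algebras}, Geom. Topol. 20 (2016), 2687--2835.

\bibitem[HuL]{HuL} V. Huynh, T. Le, {\em On the colored Jones polynomial and the Kashaev invariant}, J. Math. Sci. 146 (2007), 5490--5504.

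\bibitem[Le]{Le} T. Le, {\em Strong integrality of quantum invariants of $3$--manifolds}, Trans. Amer. Math. Soc. 360 (2008), 2941--2963.

\bibitem[LV]{LV} D. L\'opez-Neumann, R. van der Veen, {\em Genus bounds for twisted quantum invariants}, arXiv:2211.15010.

\bibitem[Oh]{Oh} T. Ohtsuki, {\em Perturbative invariants of $3$--manifolds with the first Betti number $1$}, Geom. Topol. 14 (2010), 1993--2045.

\bibitem[Ri]{Ri} I. Rivin, {\em Walks on groups, counting reducible matrices, polynomials, and surface and free group automorphisms}, Duke Math. J. 142 (2008), 353--379.

\bibitem[Ros]{Ros} J. Rosen, {\em A finite analogue of the ring of algebraic numbers}, J. Number Theory 208 (2020), 59--71.

\bibitem[Ro]{Ro} L. Rozansky, {\em The universal $R$--matrix, Burau representation, and the Melvin--Morton expansion of the colored Jones polynomial}, Adv. Math. 134 (1998), 1--31.

\bibitem[Wi]{Wi} S. Willetts, {\em A unification of the ADO and colored Jones polynomials of a knot}, Quantum Topol. 13 (2022), 137--181.

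\end{thebibliography}

\end{document}
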